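\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\kc}{\kappa_{\rm cut}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{\bf Imputation in large approximate dynamic factor models:\\
serial dependence replaces overlap by connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies approximate dynamic factor models for vector or matrix time series with a fixed pattern of missing data. For generic factor dynamics, we give a polynomial-time estimator that recovers every entry of the common component, observed or not, at rate $d^{-1/2}+N^{-1/2}$ up to logarithms. Here $d$ is the smallest number of observations of a series and $N$ is the smallest number at a date. This rate is optimal. It is enough that $N$ and a measure of connectivity of the pattern exceed a power of the logarithm of the panel size. No complete block, pairwise overlap or spectral gap is needed, and errors do not accumulate along chains of overlapping series. For panels with arbitrary entry and exit, and for all panels with polylogarithmically many series per date, the connectivity condition reduces to a bound on the minimum cut, which is also necessary up to the power of the logarithm. The dynamics are essential: with serially independent factors, no estimator is consistent on some of the same patterns.
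\end{abstract}

\section{Introduction}
Large panels of time series are rarely complete. Firms enter and leave, surveys rotate their respondents, and indicators are introduced or discontinued. A standard reason for modelling the dynamics of the factors is that one can then work with arbitrary patterns of missing data (Ba\'nbura and Modugno, 2014). Barigozzi and Trapin (2025) make this argument for the dynamic matrix factor model (DMFM)
\begin{equation}\label{eq:dmfm}
\mathbf Y_t=\mathbf R\mathbf F_t\mathbf C^\top+\mathbf E_t,\qquad
\mathbf F_t=\mathbf A\mathbf F_{t-1}\mathbf B^\top+\mathbf U_t,
\end{equation}
where $\mathbf Y_t$ is $p_1\times p_2$ and $\mathbf F_t$ is $k_1\times k_2$. They estimate it by the Expectation Maximization (EM) algorithm. Their rates under missing data, however, are inherited from a static initial estimator (Cen and Lam, 2025). That estimator requires any two entries of a row or column to be observed together on a fixed fraction of the sample. Two questions remain. Which patterns allow consistent estimation? And do the dynamics enlarge that class?

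We study both questions in the model
\begin{equation}\label{eq:model}
y_{it}=\chi_{it}+e_{it},\qquad \chi_{it}=\lambda_i^\top f_t,\qquad
i=1,\dots,n,\quad t=1,\dots,T,
\end{equation}
where $f_t\in\R^r$ is stationary with identity covariance, and $e_{it}$ may be correlated across series and dates. Model \eqref{eq:dmfm} is the case where $i$ indexes the entries of $\mathbf Y_t$, $r=k_1k_2$, and $f_t$ is $\mathrm{vec}(\mathbf F_t)$ after standardization. At date $t$ we observe the series in a non-empty deterministic set $\Ob_t$, and series $i$ is observed at $T_i\ge1$ dates. Throughout, $n\ge2$, $T\ge4$, and
\[
d=\min_iT_i,\qquad N=\min_t|\Ob_t|,\qquad \bar N=\max_t|\Ob_t|,\qquad L=\log(nT).
\]

Our main result, Proposition \ref{p:main}, gives an estimator with
\[
\max_{i,t}|\wh\chi_{it}-\chi_{it}|\le C\big(L^{5/2}d^{-1/2}+L^{1/2}N^{-1/2}\big)
\]
as soon as $N$ and the connectivity of the pattern exceed powers of $L$. Up to logarithms this is the rate of a complete $N\times d$ panel, although $n$ and $T$ may be larger than any power of $N$ and $d$.

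The mechanism is as follows. Contemporaneous covariances determine the loadings in each part of the panel only up to a rotation. A static method must carry this rotation from one part to the next, and its errors add up. Generic autocovariances determine the rotation locally, up to a sign, and a sign can be carried over any distance without error. The difficulty is that a general pattern has no part that can be estimated on its own: two series may never be observed together more than once. We therefore alternate a global convex step, which controls the average error, with a corrected M-step, which squares the local error.

The estimator is not the EM algorithm, and we do not claim the same guarantee for EM. It is designed to establish what is possible in polynomial time. We have not optimized the powers of $L$ or studied its numerical performance.

Section \ref{s:lit} reviews earlier work. Section \ref{s:est} defines the estimator, and Section \ref{s:res} gives the assumptions and the upper and lower bounds. Section \ref{s:pat} treats specific patterns, and Section \ref{s:mat} returns to matrix data. Appendix \ref{a:not} collects notation and standard results, and Appendix \ref{a:proofs} contains the proofs.

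\section{Related literature}\label{s:lit}
Likelihood estimation of large dynamic factor models with complete data is studied by Doz et al.\ (2012) and Barigozzi and Luciani (2019). Large-panel theory for missing data is mostly static. It assumes random missingness (Jin et al., 2021), complete blocks (Bai and Ng, 2021), or pairwise overlap proportional to $T$ (Xiong and Pelger, 2023; Cen and Lam, 2025).

A second strand links observed blocks through their overlaps (Bishop and Yu, 2014; Lei and Ross, 2023; Vinci, 2024; Zheng and Tang, 2024; Zheng et al., 2026). A static link between two blocks needs at least $r$ shared series, and the bounds of Zheng and Tang (2024) contain a term that accumulates along the chain. For additive matrices on an arbitrary pattern, Chen et al.\ (2024) show that the minimax squared error of an entry is proportional to an effective resistance in the observation graph. Our bound contains no such quantity.

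The closest work is Nonnenmacher et al.\ (2017), on combining neural recordings. They observe that lagged covariances can align two blocks with little or no overlap, and they propose moment-matching and EM algorithms. That idea is theirs, and it is related to second-order blind identification (Belouchrani et al., 1997). They support it by an identification argument and by experiments. To our knowledge, uniform rates on general patterns, matching lower bounds and a polynomial-time guarantee are new.

We also borrow several techniques: leverage scores and their reduction by reweighting (Spielman and Srivastava, 2011; Cohen et al., 2015), average-error bounds for semidefinite programs (Gu\'edon and Vershynin, 2016), and orthogonal scores (Neyman, 1959). The role of the minimum cut in recovering discrete labels is known from Chen et al.\ (2016).

\section{Estimation of the model}\label{s:est}
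The estimator uses $r$ and the constant $K$ of the assumptions in Section \ref{s:res}. Below, $C_0$ and $C_1$ are large constants depending only on $(r,K)$.

\paragraph{Windows and connectivity.}
For $t\le T-3$, \emph{window} $t$ consists of the dates $t,\dots,t+3$. Its \emph{slots} are the pairs $z=(a,i)$ with $a\in\{0,1,2,3\}$ and $i\in\Ob_{t+a}$. A second slot is always written $z'=(a',j)$. Put
\[
\mu_t(z)=\frac1{4|\Ob_{t+a}|},\qquad \mu_t(i)=\sum_a\mu_t(a,i),\qquad
V_t(x)=\sum_i\mu_t(i)\Big(x_i-\sum_j\mu_t(j)x_j\Big)^2,\quad x\in\R^n.
\]
A window \emph{straddles} a split of the series into two non-empty groups if it contains observations of both. The \emph{minimum cut} $\kc$ is the smallest number of straddling windows over all splits. We have $1\le\kc\le4d$.

Let $w_{\min}=e^{-10L^2}$. Weights $w_t\in\{0\}\cup[w_{\min},1]$ are \emph{$k$-balanced} if $V=\sum_tw_tV_t$ is positive on non-constant vectors and
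\begin{equation}\label{eq:bal}
k\,w_tV_t(x)\le V(x)\qquad\text{for all $t$ and $x$}.
\end{equation}
In words, no window carries more than a share $1/k$ of any comparison between series. The \emph{connectivity} $\kappa$ is the supremum of the $k$ for which such weights exist. Section \ref{s:pat} compares $\kappa$ with $\kc$.

\paragraph{Weights and folds.}
Set $k=C_0L^{10}$ and start from $w_t\equiv1$. While some weight violates \eqref{eq:bal}, halve it, and set it to zero if it falls below $w_{\min}$. Then put $\pi_i=\sum_tw_t\mu_t(i)$.

Let $m_*=\lceil C_1L^2\rceil$, $\nu=3m_*+1$ and $p=1/(4\nu)$. Cut the window indices into consecutive blocks of length $\ell=\lceil C_1L\rceil$, and append an empty block. Colour the blocks independently, with colour $0$ having probability $1/2$ and each of $1,\dots,\nu$ having probability $2p$. Fold $h$ consists of the windows in those blocks of colour $h$ whose successor has colour $0$. The initialization, each covariance step and each M-step use a new fold $\F$.

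Let $\bar y_{it}$ be $y_{it}$ clipped at $\pm C_1\sqrt L$, and put $Z_t(z,z')=\bar y_{i,t+a}\bar y_{j,t+a'}$. For such kernels on pairs of slots, write
\[
\langle X,Y\rangle_t=\sum_{z,z'}\mu_t(z)\mu_t(z')X(z,z')Y(z,z'),\qquad
\langle X,Y\rangle_\F=\sum_{t\in\F}w_t\langle X_t,Y_t\rangle_t,
\]
with norms $\|\cdot\|_t$ and $\|\cdot\|_\F$. Let $\Gamma$ be the covariance matrix of $(f_t,\dots,f_{t+3})$. The signal in $Z_t$ is $X_t^*(z,z')=\lambda_i^\top\Gamma_{aa'}\lambda_j$. Let $\mathcal S$ be the set of symmetric block Toeplitz $4r\times4r$ matrices with identity diagonal blocks, and let $\mathcal S_+=\{S\in\mathcal S:\tr S_{10}\ge0\}$.

\paragraph{Local coordinates.}
Let $X$ be a symmetric kernel on window $t$. For a map $H$ from slots to $\R^r$, let $X[H]$ be the matrix with blocks
\[
X[H]_{aa'}=\avg_{i\in\Ob_{t+a}}\ \avg_{j\in\Ob_{t+a'}}H(z)X(z,z')H(z')^\top .
\]
Divide the $a$th diagonal block of $X$ by $|\Ob_{t+a}|$. Take its $r$ largest eigenvalues $\vartheta_l$ and orthogonal eigenvectors $v_l$ of mean square one. Let $H^0(a,i)$ have entries $v_l(i)/\max\{\vartheta_l,1/(2K)\}^{1/2}$. We denote by $\mathcal H(X)$ the set of maps $O_aH^0(a,i)$, where $O_0,\dots,O_3$ range over a $1/(nT)$-net of the orthogonal group.

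A \emph{medoid} of weighted points is one of the points that minimizes the weighted sum of squared distances to them.

\paragraph{Initialization.}
Minimize $\|Z-W\|_\F$ over positive semidefinite matrices $W$, indexed by $\{0,\dots,3\}\times\{1,\dots,n\}$, with diagonal entries at most $K^2$. Here $W_t$ is the restriction of $W$ to window $t$. Call the solution $\wh W$. For $t\in\F$, minimize $\|\wh W_t[H]-S\|_F$ over $H\in\mathcal H(\wh W_t)$ and $S\in\mathcal S_+$, and call the optimal matrix $S_t$. Let $\wh\Gamma$ be a medoid of the $S_t$, with weights $w_t$, for the distance
\[
\rho(S,\wt S)=\min_{J\text{ orthogonal}}\|S-(I_4\otimes J)\wt S(I_4\otimes J)^\top\|_F .
\]
Set $\wh\lambda_i=0$ for all $i$, and set the budget $E=KT$.

\paragraph{Covariance step.}
For $u,v\in(\R^r)^n$ and $x\in\R^n$, define kernels by their values at $(z,z')$:
\begin{align*}
X^\circ&=\wh\lambda_i^\top\wh\Gamma_{aa'}\wh\lambda_j,\qquad\qquad
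\mathcal L(u)=u_i^\top\wh\Gamma_{aa'}\wh\lambda_j+\wh\lambda_i^\top\wh\Gamma_{aa'}u_j,\\
\mathcal Q(x,v)&=-\tfrac12(x_i-x_j)^2X^\circ
+(x_j-x_i)\big(v_i^\top\wh\Gamma_{aa'}\wh\lambda_j-\wh\lambda_i^\top\wh\Gamma_{aa'}v_j\big)
+v_i^\top\wh\Gamma_{aa'}v_j .
\end{align*}
They describe changes in the values and signs of the loadings. Indeed, if $x_i=\pm1$ and $v_i=x_iu_i$,
\begin{equation}\label{eq:lift}
X^\circ+\mathcal L(u)+\mathcal Q(x,v)=x_ix_j(\wh\lambda_i+u_i)^\top\wh\Gamma_{aa'}(\wh\lambda_j+u_j).
\end{equation}
Let $\mathcal K$ be the convex set of finite sums $\mathcal L(u)+\sum_l\mathcal Q(x^l,v^l)$ such that
\[
\sum_i\pi_i|u_i|\le E,\qquad \sum_l\Big\{V(x^l)+\sum_i\pi_i|v_i^l|^2\Big\}\le2KE .
\]
Let $\wh D$ minimize $\|Z-X^\circ-D\|_\F$ over $D\in\mathcal K$, and put $\wh X=X^\circ+\wh D$. This is a semidefinite program in $u$ and $\sum_l(x^l,v^l)(x^l,v^l)^\top$.

\paragraph{Alignment step.}
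For $t$ in the same fold, choose $H\in\mathcal H(\wh X_t)$ minimizing $\|\wh X_t[H]-\wh\Gamma\|_F$. Define the local loadings
\begin{equation}\label{eq:local}
\wt\lambda_{tz}=\avg_{j\in\Ob_{t+a}}H(a,j)\,\wh X_t\big((a,j),z\big).
\end{equation}
Give slot $z$ of window $t$ the weight $w_t\mu_t(z)$. Let $\wt\lambda_i$ be a medoid of the $\wt\lambda_{tz}$ over the slots of series $i$, for the distance $\min_\pm|x\pm y|$. Next, consider the weighted equations $\sigma_ts_i=\mathrm{sign}(\wt\lambda_{tz}^\top\wt\lambda_i)$ in unknown signs $\sigma_t,s_i$. Find signs $(\wh\sigma,\wh s)$ that violate at most $CL$ times the least possible weight; see (F4) in Appendix \ref{a:not}. Replace $\wt\lambda_i$ by the projection of $\wh s_i\wt\lambda_i$ on the ball of radius $K$.

\paragraph{Corrected M-step.}
Let $\wt\Sigma_t$ be $\avg_{j\in\Ob_t}\wt\lambda_j\wt\lambda_j^\top$, with its eigenvalues raised to at least $1/(2K)$. Put
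\begin{equation}\label{eq:fac}
\wt f_t=\wt\Sigma_t^{-1}\avg_{j\in\Ob_t}\wt\lambda_j\bar y_{jt},
\end{equation}
and stack $\wt f_t,\dots,\wt f_{t+3}$ in a vector $\varphi_t$. Let $\mathcal N$ be the space of differences of elements of $\mathcal S$ that are Frobenius-orthogonal to the commutator $[I_4\otimes\Xi,\wh\Gamma]$ for every skew-symmetric $\Xi$. For symmetric $Y$, fit $Y$ by least squares with $G\wh\Gamma+\wh\Gamma G^\top+\Delta$, where $G$ is block diagonal and $\Delta\in\mathcal N$. Write $\mathcal G(Y)$ for the fitted $G$ and $\mathcal G_a(Y)$ for its blocks. The new $\wh\lambda_i$ is the average of
\begin{equation}\label{eq:M}
\psi_{tz}=\wt f_{t+a}\,\bar y_{i,t+a}-\mathcal G_a\big(\varphi_t\varphi_t^\top-\wh\Gamma\big)\wt\lambda_i
\end{equation}
over the slots of series $i$ in a new fold, with weights $w_t\mu_t(z)$, projected on the ball of radius $K$. The first term is the usual regression on standardized factors. The second uses the autocovariances of the estimated factors to measure their local distortion and remove it.

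\paragraph{Final estimators.}
Run the last three steps $m_*$ times, halving $E$ after each iteration. Then run $m_*$ further M-steps, each with $\wt\lambda=\wh\lambda$ and with equal weights on all slots of series $i$ in the fold. Finally, compute $\wh f_t$ by \eqref{eq:fac} from $\wh\lambda$ and the unclipped data, and put $\wh\chi_{it}=\wh\lambda_i^\top\wh f_t$.

It is enough to solve the convex programs to accuracy $e^{-CL^2}$ and to compute $\rho$ on the net. The running time is then polynomial in $nT$ for fixed $r$.

\section{Asymptotic results}\label{s:res}
Let $K\ge1$ and $\Phi=\E[f_{t+1}f_t^\top]$.

\begin{assumption}\textsc{(Common component).}\label{a:1}
\begin{itemize}
\item[(i)] $K^{-1}\le|\lambda_i|\le K$ for all $i$, and $\avg_{i\in\Ob_t}\lambda_i\lambda_i^\top\succeq K^{-1}I_r$ for all $t$.
\item[(ii)] $\{f_t\}$ is covariance stationary with mean zero and covariance $I_r$.
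\item[(iii)] $\|\Phi^{-1}\|\le K$, $\tr\Phi\ge K^{-1}$, and every $r\times r$ matrix $U$ satisfies
\[
\min_{\alpha\in\R}\|U-\alpha I_r\|\le K\big(\|[U,\Phi^\top\Phi]\|+\|[U,\Phi\Phi^\top]\|\big).
\]
\end{itemize}
\end{assumption}

Part (i) says that every series loads on the factors and that the factors are pervasive at each date. The loadings are deterministic and may be related to the pattern in any way. Part (iii) holds for some $K$ exactly when $\Phi$ is invertible, has positive trace, and only scalar matrices commute with both $\Phi^\top\Phi$ and $\Phi\Phi^\top$. For $r=1$ it means positive first autocorrelation. For $r\ge2$ it excludes, for example, diagonal $\Phi$. Apart from the sign of the trace it is generic, also within the DMFM (Proposition \ref{p:mat}). No autoregressive form is needed.

\begin{assumption}\textsc{(Idiosyncratic component).}\label{a:2}
For all $i,t,s$, $\E[e_{it}]=0$, $\E[e_{it}f_s]=0$ and $\sum_j|\E[e_{it}e_{js}]|\le K$.
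\end{assumption}

\begin{assumption}\textsc{(Tails and memory).}\label{a:3}
The vector $\xi_t=(f_t,e_{1t},\dots,e_{nt})$ satisfies $\E\exp\{(v^\top\xi_t)^2/K^2\}\le2$ for all unit vectors $v$. Its $\beta$-mixing coefficients satisfy $\beta(h)\le(nT)^Ke^{-h/K}$.
\end{assumption}

In what follows, $C$ and $c$ are positive constants depending only on $(r,K)$.

\begin{proposition}\label{p:main}
Under Assumptions \ref{a:1}--\ref{a:3}, suppose that $\kappa>2C_0L^{10}$ and $N\ge C_0L^2$. With probability at least $1-1/(nT)$, there is an orthogonal matrix $J$ such that
\begin{align*}
\max_i|\wh\lambda_i-J\lambda_i|&\le C\Big(\frac{L^2}{\sqrt d}+\frac1N\Big),\\
\max_t|\wh f_t-Jf_t|+\max_{i,t}|\wh\chi_{it}-\chi_{it}|&\le C\Big(\frac{L^{5/2}}{\sqrt d}+\sqrt{\frac LN}\Big).
\end{align*}
The last maximum runs over all $nT$ entries, observed or missing.
\end{proposition}

Up to logarithms, these are the complete-data rates of Bai (2003), with the two dimensions replaced by $d$ and $N$. Without connectivity, the loadings can still be recovered on average, up to one sign per series.

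\begin{proposition}\label{p:all}
Under Assumptions \ref{a:1}--\ref{a:3}, consider any pattern with $\bar N\le KN$. There is a polynomial-time estimator $\wt\lambda$ such that, with probability at least $1-1/(nT)$ and for some orthogonal $J$,
\[
\frac{\sum_iT_i\min_\pm|\wt\lambda_i\pm J\lambda_i|^2}{\sum_iT_i}\le C\Big(\frac{L^3}{\sqrt d}+\frac1N\Big).
\]
\end{proposition}

The next result shows that the rate in Proposition \ref{p:main} is optimal for model \eqref{eq:model}, and that neither connectivity nor the condition on the dynamics can be dropped.

\begin{proposition}\label{p:low}
Let $K$ be large enough in terms of $r$, and let $\wh\chi$ be any estimator. In (i) and (ii), fix any pattern admitting loadings that satisfy Assumption \ref{a:1}(i) with $|\lambda_i|\le K/2$.
\begin{itemize}
\item[(i)] In some model satisfying Assumptions \ref{a:1}--\ref{a:3}, $\max_{i,t}|\wh\chi_{it}-\chi_{it}|\ge c(d^{-1/2}+N^{-1/2})$ with probability at least $1/4$.
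\item[(ii)] If $T>4\kc$, then in some such model $\max_{i,t}|\wh\chi_{it}-\chi_{it}|\ge c$ with probability at least $2^{-4\kc-3}$.
\item[(iii)] Consider $T$ cohorts of two series, where cohort $h$ is observed at dates $h,\dots,h+d-1$ modulo $T$, and $d^3/T\to0$. Let $r=2$ and let $f_t$ be a Gaussian VAR(1) with $\Phi=\phi I_2$, for a fixed $\phi\in[0,1)$. In some model satisfying all assumptions except \ref{a:1}(iii),
\[
\avg_{i,t}(\wh\chi_{it}-\chi_{it})^2\ge1/4\qquad\text{with probability at least }1/2-o(1).
\]
\end{itemize}
\end{proposition}

Take the rotating panel of (iii) with $d=\lceil\log^{11}T\rceil$. By Propositions \ref{p:main} and \ref{p:pat}(iv), all entries are uniformly consistently estimated under generic dynamics. With $\phi=0$, no estimator is consistent even on average. So no theory that allows serially independent factors can cover this pattern.

\section{The case of entry and exit, and other patterns}\label{s:pat}
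\begin{proposition}\label{p:pat}\leavevmode
\begin{itemize}
\item[(i)] Every pattern has $\kappa\le\kc$.
\item[(ii)] Every pattern has $\kappa\ge\kc/(192\bar N)$.
\item[(iii)] If each series is observed on one interval of dates, then $\kappa\ge c\,\kc/L^2$.
\item[(iv)] Suppose there are $T$ cohorts of equal size and cohort $h$ is observed on $h+\mathcal D$ modulo $T$, where $\mathcal D$ is any set of $d$ residues. Then $\kappa\ge d/8-3$.
\item[(v)] If any two series are observed together on at least $\psi T$ dates, then $\kappa\ge\psi TN/(4n)$.
\end{itemize}
\end{proposition}

Part (iii) settles the first question of the introduction for panels with arbitrary entry and exit, up to the power of $L$. Suppose $N\ge C_0L^2$ and $T\ge L$. A uniformly small imputation error with probability $1-1/(nT)$ is attainable if $\kc\ge CL^{12}$, and is impossible if $\kc\le cL$. Part (ii) gives the same characterization, with another exponent, for \emph{every} pattern in which $\bar N$ is bounded by a power of $L$.

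For example, take any number of consecutive complete blocks of $N$ series and $d$ dates, and let adjacent blocks share a single series. Unit weights on the windows inside the blocks give $\kappa\ge d-3$. So one shared series is enough, whatever $r$ is. In (iv), take cohorts of one series and a set $\mathcal D$ whose non-zero differences are all distinct. Then any two series are observed together at most once. Part (v) covers the patterns of Xiong and Pelger (2023) when $N$ is proportional to $n$.

\section{The case of matrix-valued data}\label{s:mat}
Apply the estimator to those entries $(i,j)$ of $\mathbf Y_t$ that are observed at some date. Their loadings are $\lambda_{(i,j)}=\Sigma^{1/2}(\mathbf c_j\otimes\mathbf r_i)$, where $\Sigma$ is the covariance of $\mathrm{vec}(\mathbf F_t)$ and $\mathbf r_i^\top,\mathbf c_j^\top$ are the rows of $\mathbf R,\mathbf C$. Let $\mathbf Q\otimes\mathbf P$ be the covariance of $\mathrm{vec}(\mathbf U_t)$.

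\begin{proposition}\label{p:mat}\leavevmode
\begin{itemize}
\item[(i)] Assumption \ref{a:1}(iii) holds, for some $K$, for almost every $(\mathbf A,\mathbf B,\mathbf P,\mathbf Q)$ such that $\mathbf B\otimes\mathbf A$ is stable, $\mathbf P,\mathbf Q\succ0$ and $\tr\mathbf A\cdot\tr\mathbf B>0$.
\item[(ii)] Suppose entry $(i,j)$ is never observed, but $(i,j_0)$, $(i_l,j_0)$ and $(i_l,j)$, $l=1,\dots,k_1$, are among the observed series. Let $\Lambda_0$ and $\Lambda_1$ have columns $\lambda_{(i_l,j_0)}$ and $\lambda_{(i_l,j)}$, and suppose the singular values of $\Lambda_0$ are at least $1/K$. Then the bounds of Proposition \ref{p:main} extend to $(i,j)$, with $\wh\lambda_{(i,j)}=\wh\Lambda_1\wh\Lambda_0^+\wh\lambda_{(i,j_0)}$.
\end{itemize}
\end{proposition}

Part (ii) covers a block that is missing at all dates, as in the volatility application of Barigozzi and Trapin (2025). Such a block violates the overlap condition of Cen and Lam (2025).

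\section{Conclusions}
Factor dynamics change which incomplete panels can be imputed. Under generic dynamics, connectivity is enough, and the rate depends only on the smallest numbers of observations per series and per date.

Three questions remain open. For wide panels in which series have many separate spells, we have not shown that a large minimum cut alone is sufficient. Our rates do not exploit the pooling across rows and columns that \eqref{eq:dmfm} may allow. Finally, we do not know whether the quasi maximum likelihood estimator has the same guarantee.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep1pt}
\item Bai, J. (2003). Inferential theory for factor models of large dimensions. \emph{Econometrica} 71.
\item Bai, J. and Ng, S. (2021). Matrix completion, counterfactuals, and factor analysis of missing data. \emph{J. Amer. Statist. Assoc.} 116.
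\item Ba\'nbura, M. and Modugno, M. (2014). Maximum likelihood estimation of factor models on datasets with arbitrary pattern of missing data. \emph{J. Appl. Econometrics} 29.
\item Barigozzi, M. and Luciani, M. (2019). Quasi maximum likelihood estimation and inference of large approximate dynamic factor models via the EM algorithm. arXiv:1910.03821.
\item Barigozzi, M. and Trapin, L. (2025). Estimation of large approximate dynamic matrix factor models based on the EM algorithm and Kalman filtering. arXiv:2502.04112.
\item Belouchrani, A., Abed-Meraim, K., Cardoso, J.-F. and Moulines, E. (1997). A blind source separation technique using second-order statistics. \emph{IEEE Trans. Signal Process.} 45.
\item Bishop, W. and Yu, B. (2014). Deterministic symmetric positive semidefinite matrix completion. \emph{NIPS}.
\item Cen, Z. and Lam, C. (2025). Tensor time series imputation through tensor factor modelling. \emph{J. Econometrics}; arXiv:2403.13153.
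\item Chen, Y., Suh, C. and Goldsmith, A. (2016). Information recovery from pairwise measurements. \emph{IEEE Trans. Inform. Theory} 62.
\item Chen, Y., Xi, X. and Yu, C. L. (2024). Entry-specific matrix estimation under arbitrary sampling patterns through the lens of network flows. arXiv:2409.03980.
\item Cohen, M., Lee, Y. T., Musco, C., Musco, C., Peng, R. and Sidford, A. (2015). Uniform sampling for matrix approximation. \emph{ITCS}.
\item Doz, C., Giannone, D. and Reichlin, L. (2012). A quasi maximum likelihood approach for large, approximate dynamic factor models. \emph{Rev. Econ. Stat.} 94.
\item Garg, N., Vazirani, V. and Yannakakis, M. (1996). Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.} 25.
\item Gu\'edon, O. and Vershynin, R. (2016). Community detection in sparse networks via Grothendieck's inequality. \emph{Probab. Theory Related Fields} 165.
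\item Jin, S., Miao, K. and Su, L. (2021). On factor models with random missing: EM estimation, inference, and cross validation. \emph{J. Econometrics} 222.
\item Lei, L. and Ross, B. (2023). Estimating counterfactual matrix means with short panel data. arXiv:2312.07520.
\item Neyman, J. (1959). Optimal asymptotic tests of composite statistical hypotheses. In \emph{Probability and Statistics}, Wiley.
\item Nonnenmacher, M., Turaga, S. and Macke, J. (2017). Extracting low-dimensional dynamics from multiple large-scale neural population recordings by learning to predict correlations. \emph{NIPS}; arXiv:1711.01847.
\item Spielman, D. and Srivastava, N. (2011). Graph sparsification by effective resistances. \emph{SIAM J. Comput.} 40.
\item Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12.
\item Vinci, G. (2024). Linked factor analysis. arXiv:2401.02953.
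\item Xiong, R. and Pelger, M. (2023). Large dimensional latent factor modeling with missing observations and applications to causal inference. \emph{J. Econometrics} 233.
\item Zheng, R., De, D. and Kunisky, D. (2026). Global synchronization for multi-source data integration under blockwise missing patterns. arXiv:2609.38141.
\item Zheng, R. and Tang, M. (2024). Chain-linked multiple matrix integration via embedding alignment. arXiv:2412.02791.
\end{list}}

\appendix
\section{Notation and standard results}\label{a:not}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $[A,B]=AB-BA$, and $A^+$ for the pseudo-inverse. Inequalities between quadratic forms hold at every argument. The notation $O(b)$ means a quantity of norm at most $Cb$. ``With high probability'' (w.h.p.) means with probability at least $1-(nT)^{-4}$, given the earlier folds. The exponent can be raised by increasing $C$, so union bounds over series and dates are included.

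\begin{itemize}
\item[(F1)] Let $\Xi_l$ be independent centred random quadratic forms in at most $Cn$ variables. Suppose $|\Xi_l|\le P_l\le\theta P$, where the forms $P_l$ are deterministic and $P=\sum_lP_l$. Then $|\sum_l\Xi_l|\le C\sqrt{L\theta}\,P$ w.h.p.

To see this, normalize $P$ to the identity on its range. Then $\Xi_l=P_l^{1/2}Y_lP_l^{1/2}$ with $\|Y_l\|\le1$, so $\Xi_l^2\preceq\theta P_l$. Now use Tropp (2012, Theorem 1.3): independent centred symmetric $m\times m$ matrices with $\Xi_l^2\preceq A_l^2$ satisfy $\Pr(\|\sum\Xi_l\|\ge u)\le2m\exp\{-u^2/(8\|\sum A_l^2\|)\}$.

\item[(F2)] Let independent variables have sub-exponential norms at most $C\omega_l$, with $\sum\omega_l=1$ and $\omega_l\le\theta\le1/L$. By Bernstein's inequality, their sum is within $C\sqrt{L\theta}$ of its mean w.h.p.

\item[(F3)] If weighted points have root mean square distance $b$ from $x$, then any medoid is within $3b$ of $x$. Indeed, one of the points is within $b$ of $x$, so the medoid has root mean square distance at most $2b$ from the points.

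\item[(F4)] Given $m$ pairs of vertices in a weighted graph, one can find in polynomial time a set of edges that separates every pair and has at most $C\log(m+1)$ times the least possible weight (Garg et al., 1996). For a system of sign equations, take two vertices per variable, one for each value, and two edges per equation, joining compatible values. An assignment violating weight $b$ gives a set of weight $2b$ separating the two values of each variable. Conversely, the equations untouched by a separating set are jointly satisfiable. This yields the approximation used in the alignment step.

\item[(F5)] If non-negative quadratic forms $P_t$ sum to $P$, then $\sum_t\sup_xP_t(x)/P(x)\le\operatorname{rank}P$. This follows by bounding each largest eigenvalue by a trace.

\item[(F6)] Suppose two models are represented by laws $\mathbb P_0,\mathbb P_1$ of a latent variable and the data, with targets that are functions of the latent variable. Suppose the two targets are at distance at least $2x$ with $\mathbb P_0$-probability $u$. By the triangle inequality, every estimator errs by at least $x$, in one of the models, with probability at least $\{u-\mathrm{TV}(\mathbb P_0,\mathbb P_1)\}/2$.
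\end{itemize}

\section{Asymptotic results}\label{a:proofs}
Blocks that belong to folds are never adjacent, so the dates they use are at least $\ell-2$ apart. By the definition of $\beta$ and a telescoping sum, their joint law is within $T\beta(\ell-2)\le(nT)^{-4}$ of the product of their laws in total variation. When analysing the loadings we therefore treat these blocks as independent.

By Assumption \ref{a:3}, clipping changes each second moment by at most $1/n$ if $C_1$ is large. Hence
\begin{equation}\label{eq:mom}
\E[\bar y_{it}\bar y_{js}]=\lambda_i^\top\E[f_tf_s^\top]\lambda_j+\varsigma_{ij}^{ts},
\qquad\sum_j|\varsigma_{ij}^{ts}|\le K+1 .
\end{equation}
Put $\delta=L^3/\sqrt k+1/N$. For a fold $\F$, let $V^\F$ and $\pi_i^\F$ be the sums defining $V$ and $\pi_i$, restricted to $t\in\F$.

The assumptions are invariant under a common rotation of factors and loadings. After the initialization, we choose the rotation that makes $\eta=\|\wh\Gamma-\Gamma\|_F$ smallest, so that $\eta=\rho(\wh\Gamma,\Gamma)$. Up to sign, this rotation is the matrix $J$ in the statements.

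\subsection{Proof of main results}
\begin{proof}[Proof of Proposition \ref{p:main}]
Let $\eps=c_0/L$. We choose first $C_1$ large, then $c_0$ small, and then $C_0$ large. The constants $C$ below do not depend on $c_0$ or $C_0$. By Lemmas \ref{l:fold} and \ref{l:init}, we may assume \eqref{eq:fold}, $\eta\le\eps$ and $\delta\le\eps^2$. Define
\[
\mathcal E(\wh\lambda)=\min_{s\in\{\pm1\}^n}\Big\{\sum_i\pi_i\big(|\wh\lambda_i-s_i\lambda_i|-\eps\big)_++V(s)\Big\}.
\]
Initially $\mathcal E(0)\le KT=E$. We show that, if $\mathcal E(\wh\lambda)\le E$, then one iteration gives $\mathcal E\le E/2$ w.h.p.

\emph{Covariance step.} Take the minimizing $s$. Let $u_i$ point along $s_i\lambda_i-\wh\lambda_i$ and have length $(|\wh\lambda_i-s_i\lambda_i|-\eps)_+\le2K$, and let $v_i=s_iu_i$. Then $D^*=\mathcal L(u)+\mathcal Q(s,v)$ belongs to $\mathcal K$. By \eqref{eq:lift} and $\eta\le\eps$, every entry of $R=X^*-X^\circ-D^*$ is $O(\eps)$.

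For any $(x,v)$, let $\bar x_t=\sum_j\mu_t(j)x_j$. On window $t$,
\[
|\mathcal Q(x,v)(z,z')|\le q_{tz}+q_{tz'},\qquad q_{tz}=C\{(x_i-\bar x_t)^2+|v_i|^2\}.
\]
By Lemma \ref{l:fold}, Lemma \ref{l:noise} applies to these forms, with $P\le Cp\{V(x)+\sum_i\pi_i|v_i|^2\}$. The coefficient in $\mathcal L(u)$ of a coordinate of $u_i$ is a bounded kernel that vanishes unless $z$ or $z'$ is a slot of series $i$. Lemma \ref{l:noise} applies to it as a form in one variable, with $P\le Cp\pi_i$. Hence, w.h.p., all $D\in\mathcal K$ satisfy
\[
|\langle Z-X^*,D\rangle_\F|\le C\delta pE,\qquad \langle1,|D|\rangle_\F\le CpE .
\]
Since $\wh D$ is a projection on a convex set containing $D^*$,
\begin{equation}\label{eq:ls}
\|\wh D-D^*\|_\F^2\le\langle Z-X^*+R,\ \wh D-D^*\rangle_\F\le C\eps pE .
\end{equation}
Solving the program only to within $\eps pE$ in squared norm changes only the constant.

\emph{Alignment step.} We have $\wh X-X^*=\wh D-D^*-R$. By Lemma \ref{l:loc} and \eqref{eq:ls}, there are signs $\sigma_t$ such that
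\[
|\wt\lambda_{tz}-\sigma_t\lambda_i|\le C\eps+b_{tz},\qquad
\sum_{t\in\F}\sum_zw_t\mu_t(z)b_{tz}^2\le C\eps pE .
\]
By (F3) and \eqref{eq:fold}, there are signs, again called $s_i$, such that
\begin{equation}\label{eq:med}
|\wt\lambda_i-s_i\lambda_i|\le C\eps+\gamma_i,\qquad\sum_i\pi_i\gamma_i^2\le C\eps E .
\end{equation}
Since $|\lambda_i|\ge1/K$, the signs $(\sigma,s)$ satisfy the equation of every slot where $b_{tz}$ and $\gamma_i$ are below a small constant. By Markov's inequality they violate weight at most $C\eps pE$. So $(\wh\sigma,\wh s)$ violate weight at most $CL\eps pE$.

Replace $s_i$ by $\wh s_is_i$. Then \eqref{eq:med} holds for the updated $\wt\lambda_i$. On any slot whose equation both assignments satisfy, the new $s_i$ equals $\wh\sigma_t\sigma_t$. So $V_t(s)$ is at most four times the $\mu_t$-mass of the other slots. Summing over $\F$ and using \eqref{eq:fold},
\begin{equation}\label{eq:wall}
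V(s)\le CL\eps E .
\end{equation}

\emph{M-step.} Let $\F$ now be the next fold. Lemma \ref{l:M} applies with $\theta=CL^3/k$, and
\[
\alpha_{ti}^2\le C\Big\{\eps^2+\sum_j\mu_t(j)\gamma_j^2+\sum_j\mu_t(j)(s_j-s_i)^2\Big\}.
\]
Use $\eta\alpha_{ti}\le\eps^2+\alpha_{ti}^2$. The terms in the bound of Lemma \ref{l:M} that involve neither $\gamma$ nor differences of signs add up to at most $C\eps^2\le\eps$. For the others, use $\sum_{i,j}\mu_t(i)\mu_t(j)(s_i-s_j)^2=2V_t(s)$ and $\pi_i/\pi_i^\F\le2/p$. The new estimate then satisfies
\[
\sum_i\pi_i\big(|\wh\lambda_i-s_i\lambda_i|-\eps\big)_+
\le\frac Cp\Big\{\sum_i\pi_i^\F\gamma_i^2+V^\F(s)\Big\}+C\sum_i\pi_i\gamma_i^2 .
\]
By \eqref{eq:fold}, \eqref{eq:med} and \eqref{eq:wall}, $\mathcal E(\wh\lambda)\le CL\eps E=Cc_0E\le E/2$.

\emph{Uniform accuracy.} After $m_*$ iterations, $\mathcal E(\wh\lambda)<w_{\min}/(4n^2)\le\eps w_{\min}/(4n)$, because $\eps\ge1/N$. Every $\pi_i$ is at least $w_{\min}/(4n)$, and every non-constant sign vector has $V(s)\ge w_{\min}/(2n)$. So the minimizing $s$ is constant. After a global change of sign, $b=\max_i|\wh\lambda_i-\lambda_i|\le2\eps$.

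In the remaining M-steps, Lemma \ref{l:M} applies with $s\equiv1$ and $\theta=CL^3/d$. It bounds the new maximal error by
\[
C(b^2+\eps b)+C\big(N^{-1}+L^2d^{-1/2}\big)\le b/2+C\big(N^{-1}+L^2d^{-1/2}\big).
\]
This is again at most $2\eps$, since $d\ge k/2$. Iterating $m_*$ times gives the bound on the loadings.

\emph{Factors.} Under the original law, Assumption \ref{a:3} gives, w.h.p.\ and for all $i,t$,
\[
|f_t|+|e_{it}|\le C\sqrt L,\qquad\Big|\avg_{j\in\Ob_t}\lambda_je_{jt}\Big|\le C\sqrt{L/N}.
\]
As $b$ is small, no eigenvalue is raised in \eqref{eq:fac}. Therefore
\[
\wh f_t-f_t=\wh\Sigma_t^{-1}\avg_{j\in\Ob_t}\big\{\wh\lambda_j(\lambda_j-\wh\lambda_j)^\top f_t+(\wh\lambda_j-\lambda_j)e_{jt}+\lambda_je_{jt}\big\}
=O\big(b\sqrt L+\sqrt{L/N}\big).
\]
The bound on $\wh\chi_{it}$ follows. We have used $O(L^2)$ high-probability events, so the total failure probability is at most $1/(nT)$.
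\end{proof}

\begin{proof}[Proof of Proposition \ref{p:all}]
The claim is trivial unless $d\ge CL^6$ for a large $C$. Take $w_t\equiv1$. Then $T_i/(4KN)\le\pi_i\le T_i/N$ and $\mu_t(i)\le1/N$. So $\mu_t(i)\le2\pi_i/k$ with $k=d/(2K)$. This inequality and $k\ge CL^6$ are all that the statements on $\pi_i^\F$ in Lemma \ref{l:fold}, and hence Lemma \ref{l:init}, require.

Run the initialization, compute \eqref{eq:local} with $\wh X=\wh W$, and take the medoids $\wt\lambda_i$. Lemmas \ref{l:loc} and \ref{l:init} and (F3) give $\sum_i\pi_i^\F\min_\pm|\wt\lambda_i\pm\lambda_i|^2\le C\delta\sum_i\pi_i^\F$. The weights $\pi_i^\F$ are within constant factors of $pT_i/N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
Let the $e_{it}$ be i.i.d.\ standard normal and independent of the factors. Fix $\Phi_0$ with $\|\Phi_0\|<1/2$ satisfying Assumption \ref{a:1}(iii). It exists by Proposition \ref{p:mat}(i) and rescaling.

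(i) Let $f_t$ be the Gaussian VAR(1) with $\Phi=\Phi_0$. Choose $i$ with $T_i=d$ and multiply $\lambda_i$ by $1+c/\sqrt d$. The Kullback--Leibler divergence between the two joint laws of factors and data is at most $c^2K^2/2$. So their total variation distance is at most $1/8$ for small $c$. The two values of $\chi_{i1}$ differ by a constant multiple of $d^{-1/2}$ or more with probability at least $5/8$. By (F6), this gives the term $d^{-1/2}$.

Next choose $t$ with $|\Ob_t|=N$. Given the data and all other factors, $f_t$ is Gaussian with precision at most $CN$. So $\chi_{it}$ is conditionally Gaussian with variance at least $c/N$, which gives the term $N^{-1/2}$. Use the larger of the two bounds.

(ii) Let $g_t$ be a stationary Gaussian process with covariance $I_r$, first autocovariance $\Phi_0$, and zero autocovariances beyond lag one. Let $f_t=\sqrt2\,\zeta_tg_t$, where the $\zeta_t$ are independent fair Bernoulli variables. This process satisfies the assumptions, with $\Phi=\Phi_0/2$.

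Take a split $(I,I^c)$ attaining $\kc$, and let $\mathcal T$ be the set of dates in its straddling windows. Condition on $\zeta_t=0$ for all $t\in\mathcal T$, an event of probability at least $2^{-4\kc}$. For $t\notin\mathcal T$, put $\sigma_t=-1$ if $\Ob_t\subseteq I$ and $\sigma_t=1$ if $\Ob_t\subseteq I^c$. The sign is constant on each run of dates outside $\mathcal T$. Different runs are independent and symmetric, so $(\sigma_tf_t)$ has the same conditional law as $(f_t)$.

Replacing $f_t$ by $\sigma_tf_t$, and $\lambda_i$ by $-\lambda_i$ for $i\in I$, leaves the data unchanged. Fix $t\notin\mathcal T$ and a series $i$ on the side not observed at $t$. Then $\chi_{it}$ changes sign, and $|\chi_{it}|\ge c$ with probability at least $1/4$. Apply (F6) conditionally.

(iii) In the first model, each cohort has the two coordinate vectors as loadings. Let $R_h$ be the rotation by the angle $2\pi h/T$. In the second model, multiply the loadings of cohort $h$ by $R_h$ and write the factor as $R_tf_t$. Then $f_t$ is a VAR(1) with coefficient $\phi R_{-1}$, and the common component is $\lambda_i^\top R_{t-h}f_t$.

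For observed entries, $\|R_{t-h}-I_2\|\le2\pi d/T$. So the Kullback--Leibler divergence between the two laws of $(f,\text{data})$ is at most
\[
T\Big(\frac{2\pi}T\Big)^2\Big(\frac{\phi^2}{1-\phi^2}+d^3\Big)\longrightarrow0 .
\]
Since $\sum_hR_h=0$, the mean squared difference between the two common components is $T^{-1}\sum_t|f_t|^2$. This tends to $2$ in probability. Apply (F6) with the root mean square distance and $x=1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pat}]
(i) Take $x$ to be the indicator of one side of a minimum cut, and sum \eqref{eq:bal} over the straddling windows.

For the next two parts, note that unit weights are $1$-balanced, and put $\omega=1/(64n^2T)$. Two series in window $t$ satisfy $(x_i-x_j)^2\le8nV_t(x)$. So, if $i$ and $j$ are joined by a chain of windows of weight at least $u$,
\begin{equation}\label{eq:path}
(x_i-x_j)^2\le8n^2V(x)/u .
\end{equation}

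(ii) Put $k=\kc/(192\bar N)\le T$. Starting from unit weights, halve any weight that violates \eqref{eq:bal}, as long as it stays at least $w_{\min}$. Weights only decrease. So at the end, each $t$ with $w_t<1$ has some $x$ with $2kw_tV_t(x)>V(x)$.

Let $\mathcal B_h=\{t:w_t<\omega^h\}$. Let $m_h$ be the number of classes of series connected by windows outside $\mathcal B_h$. Given $x$, let $\bar x$ be constant on each class and equal to $x$ at a fixed representative. By \eqref{eq:path}, $w_tV_t(x-\bar x)\le8n^2\omega V(x)$ for $t\in\mathcal B_{h+1}$. Hence $P=\sum_{t\in\mathcal B_{h+1}}w_tV_t$ satisfies $P(\bar x)\le3V(x)$.

Let $\tau_t$ be the supremum of $w_tV_t/P$ over vectors constant on the classes. For $t\in\mathcal B_{h+1}$,
\[
w_tV_t(x)\le\big(6\tau_t+1/(4T)\big)V(x)\quad\text{for all }x,
\]
so $\tau_t>1/(24k)$. By (F5), $|\mathcal B_{h+1}|\le24k(m_h-1)$.

If $m_{h+1}\ge2$, each class at level $h+1$ is straddled by at least $\kc$ windows, all in $\mathcal B_{h+1}$. A window meets at most $4\bar N$ classes. Thus $m_{h+1}\kc\le4\bar N|\mathcal B_{h+1}|$, which gives $m_{h+1}\le m_h/2$. For $h=\lceil\log_2n\rceil$ we therefore have $m_h=1$ and $\mathcal B_{h+1}=\emptyset$. All weights are at least $\omega^{h+1}\ge2w_{\min}$, so no violation remains.

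(iii) Put $m=\lfloor c\kc/L^2\rfloor$ with $c$ small. We may assume $m\ge1$. Each series lies in at least $\kc$ consecutive windows, and $\kc\le d+3$.

Cut the dates into stretches of $d$ dates, the last possibly shorter. A series observed in a stretch is observed at its first or last date. For $u$ in the stretch, let $A_u$ be the set of series observed at the first date and at $u$. Let $B_u$ be the set observed at $u$ and at the last date. Then $\Ob_u=A_u\cup B_u$, $A_u$ decreases, and $B_u$ increases. Call a date a \emph{break} if it is an endpoint of a stretch, or if $\lfloor\log_2|A_u|\rfloor$ or $\lfloor\log_2|B_u|\rfloor$ changes there, with $\log_20=-\infty$. Any $d$ consecutive dates contain at most $CL$ breaks. Let $\partial_t$ be the distance from $t$ to the nearest break, and put
\[
w_t=\min\big\{1,\ \omega\,2^{(\partial_t-m-3)_+/m}\big\}.
\]

Suppose $\partial_t>m+3$. Let $I$ be the set of series observed throughout $[t-m,t+m+3]$, and let $\bar x$ be the mean of $x$ on $I$. Since $I\supseteq A_{t+m+3}\cup B_{t-m}$, we have $|I|\le|\Ob_u|\le4|I|$ on this interval. So, for $|s-t|\le m$, $\mu_s(i)$ lies between $1/(16|I|)$ and $1/|I|$ for all series in window $s$. It follows that $V_s(x)$ is within constant factors of $|I|^{-1}\sum(x_i-\bar x)^2$, where the sum is over these series. Each series in window $t$ lies in at least $m$ of the windows $s$, and $w_t\le2w_s$. Hence $mw_tV_t\le CV$.

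All other windows have weight $\omega$. By \eqref{eq:path}, they satisfy $mw_tV_t\le V$ if the windows of weight one connect all series. A window of weight below one is within $CmL$ of a break. For small $c$, a run of such windows therefore has length at most $CmL^2<\kc/2$. So each series lies in a window of weight one.

Let $t<t'$ be successive windows of weight one. If they shared no series, the set of series whose last window precedes $t'$ would be straddled only by windows strictly between $t$ and $t'$. There are fewer than $\kc$ of these, a contradiction.

(iv) First include the three windows that wrap around, and use unit weights. Then $\pi_i=d/N$ and $\mu_t(i)\le\pi_i/d$. Put $P(x)=\sum_i\pi_ix_i^2$. The form $P-V=\sum_t(\sum_i\mu_t(i)x_i)^2$ has trace at most $T/d$ relative to $P$. Its eigenvectors with eigenvalue above $1/2$ thus span a space of dimension at most $2T/d$.

Write $x=x^1+x^2$, with $x^1$ in this space and $x^2$ $P$-orthogonal to it. Then $V(x)=V(x^1)+V(x^2)$ and $V_t(x^2)\le P(x^2)/d\le2V(x^2)/d$. Applying (F5) to $x^1$ gives $\sum_t\sup V_t/V\le8T/d$. By cyclic symmetry, $V_t\le8V/d$ for every $t$. Removing the three added windows leaves a form that is at least $(1-24/d)V$, and the claim follows.

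(v) Write each variance as half a mean of squared differences. This gives $\sum_tV_t\ge\frac14\sum_s\mathrm{Var}_{\Ob_s}\ge\frac14\psi T\,\mathrm{Var}_{\{1,\dots,n\}}$. Also $V_t\le(n/N)\mathrm{Var}_{\{1,\dots,n\}}$, because $\mu_t(i)\le1/N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mat}]
(i) Let $\Theta=\mathbf B\otimes\mathbf A$. Then $\Phi=\Sigma^{-1/2}\Theta\Sigma^{1/2}$ has trace $\tr\mathbf A\cdot\tr\mathbf B$ and is almost always invertible. The pair $(\Phi^\top\Phi,\Phi\Phi^\top)$ is simultaneously similar to $(\Sigma\Theta^\top\Sigma^{-1}\Theta,\ \Theta\Sigma\Theta^\top\Sigma^{-1})$, which is rational in the parameters. Having only scalar commuting matrices is a maximal rank condition. So it is enough to find one point where it holds.

Take $\mathbf P,\mathbf Q$ equal to identities, $\mathbf A=uO_1D_1$ and $\mathbf B=O_2D_2$. Here $D_1,D_2$ are positive diagonal, and the diagonal entries of $D=D_2\otimes D_1$ are distinct, the first being the largest. The orthogonal matrices $O_1,O_2$ have no zero in their first columns. As $u\to0$, the pair divided by $u^2$ tends to $(D^2,OD^2O^\top)$, where $O=O_2\otimes O_1$. A matrix commuting with both is diagonal and has the first column of $O$ as an eigenvector, so it is scalar. The condition is open, so it holds for small $u>0$.

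(ii) The vectors $\mathbf r_{i_l}$ form a basis, so $\mathbf r_i=\sum_l\alpha_l\mathbf r_{i_l}$. Then $\lambda_{(i,j_0)}=\Lambda_0\alpha$ and $\lambda_{(i,j)}=\Lambda_1\alpha=\Lambda_1\Lambda_0^+\lambda_{(i,j_0)}$. This formula is equivariant under rotations, and Lipschitz on a neighbourhood whose size depends only on $(r,K)$.
\end{proof}

\subsection{Auxiliary lemmata}
\subsubsection{Preliminary results}
\begin{lemma}\label{l:fold}
If $\kappa>2k$, the computed weights are $k$-balanced, $w_t\mu_t(i)\le2\pi_i/k$, and $d\ge k/2$. Moreover, w.h.p.\ over the colours, every fold satisfies
\begin{equation}\label{eq:fold}
\tfrac p2V\le V^\F\le2pV,\qquad\tfrac p2\pi_i\le\pi_i^\F\le2p\pi_i,
\end{equation}
and contains at least $pd/2$ slots of each series. The normalized weight of a block in an M-step is then at most $CL^3/k$, or $CL^3/d$ with equal weights.
\end{lemma}
\begin{proof}
Let $w^*$ be $2k$-balanced. We claim that $w\ge w^*$ throughout the halving. If $w\ge w^*$ and $w_t\le2w_t^*$, then $kw_tV_t\le\sum_sw_s^*V_s\le V$. So only weights above $2w_t^*$ are halved, and such a weight can fall below $w_{\min}$ only if $w_t^*=0$. This proves the claim, so the final weights are $k$-balanced.

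Apply \eqref{eq:bal} to the indicator of series $i$ and use $\mu_t(i)\le1/2$. This gives $w_t\mu_t(i)\le2\pi_i/k$. Proposition \ref{p:pat}(i) gives $4d\ge\kc>2k$.

A block belongs to a given fold with probability $p$. These events are independent among the even blocks, and among the odd blocks. Apply (F1) to each parity, with $\theta\le C\ell/k$, for the form $V$, for each $\pi_i$, and for the number of slots of each series. The deviations are at most $CL/\sqrt k\le p/2$ times the totals, since $k\ge CL^6$. The last statement follows from $\ell/p\le CL^3$.
\end{proof}

\begin{lemma}\label{l:noise}
For $t\in\F$, let $Q_t(z,z')$ and $q_{tz}\ge0$ be quadratic forms in at most $Cn$ variables, determined by earlier folds, with $|Q_t(z,z')|\le q_{tz}+q_{tz'}$. Put $P_t=w_t\sum_z\mu_t(z)q_{tz}$ and $P=\sum_{t\in\F}P_t$. If $P_t\le CP/(pk)$ for all $t$, then $|\langle Z-X^*,Q\rangle_\F|\le C\delta P$ w.h.p.
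\end{lemma}
\begin{proof}
The entries of $Z$ are at most $CL$ in absolute value, so $w_t|\langle Z_t-\E Z_t,Q_t\rangle_t|\le CLP_t$. Sum within blocks and apply (F1) with $\theta=C\ell/(pk)\le CL^3/k$. This bounds the centred part by $CL^3k^{-1/2}P$. By \eqref{eq:mom}, the symmetric kernel $\E Z_t-X_t^*$ has absolute row sums at most $C$. Since $\mu_t(z)\le1/N$, its contribution is at most $CP/N$.
\end{proof}

\begin{lemma}\label{l:rig}
Let $M$ be block diagonal, $S\in\mathcal S_+$ and $b=\|M\Gamma M^\top-S\|$.
\begin{itemize}
\item[(i)] $M=I_4\otimes J+O(b)$ for some orthogonal $J$.
\item[(ii)] If $S=\Gamma$, one can take $J=\pm I_r$.
\item[(iii)] If $\eta\le c$, then $\Gamma-\wh\Gamma\in\mathcal N$, the map $\mathcal G$ is linear with norm at most $C$, and $\mathcal G(G\wh\Gamma+\wh\Gamma G^\top+\Delta)=G$ for all block diagonal $G$ and all $\Delta\in\mathcal N$.
\end{itemize}
\end{lemma}
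\begin{proof}
(i) The diagonal blocks give $M_aM_a^\top=I_r+O(b)$. So $M_a=O_a+O(b)$ with $O_a$ orthogonal, and we may assume that $b$ is small. The subdiagonal blocks give
\begin{equation}\label{eq:sub}
O_{a+1}\Phi O_a^\top=S_{10}+O(b),\qquad a=0,1,2.
\end{equation}
For $a=1,2$ it follows that
\[
O_a\Phi^\top\Phi O_a^\top=S_{10}^\top S_{10}+O(b),\qquad O_a\Phi\Phi^\top O_a^\top=S_{10}S_{10}^\top+O(b).
\]
So $U=O_2^\top O_1$ commutes with $\Phi^\top\Phi$ and $\Phi\Phi^\top$ up to $O(b)$. By Assumption \ref{a:1}(iii) and orthogonality, $U=\pm I_r+O(b)$. The sign is positive, since $0\le\tr S_{10}=\tr(\Phi U^\top)+O(b)$. With $J=O_1$, we get $O_2=J+O(b)$ and $S_{10}=J\Phi J^\top+O(b)$. As $\|\Phi^{-1}\|\le K$, the cases $a=0$ and $a=2$ of \eqref{eq:sub} give $O_0=J+O(b)$ and $O_3=J+O(b)$.

(ii) Now $J\Phi J^\top=\Phi+O(b)$. So $J$ commutes with $\Phi$ and $\Phi^\top$ up to $O(b)$, and $J=\pm I_r+O(b)$.

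(iii) Write $\Xi$ also for $I_4\otimes\Xi$. The first-order condition for the rotation minimizing $\eta$ says that $\Gamma-\wh\Gamma$ is orthogonal to $[\Xi,\Gamma]$ for all skew-symmetric $\Xi$. It is always orthogonal to $[\Xi,\Gamma-\wh\Gamma]$. So $\Gamma-\wh\Gamma\in\mathcal N$.

It remains to show that $\|G\|\le C\|G\wh\Gamma+\wh\Gamma G^\top+\Delta\|$. Put $b_1=\|G\wh\Gamma+\wh\Gamma G^\top+\Delta\|+\eta\|G\|$. Apply (i) with $M=I+uG$ and $S=\Gamma-u\Delta$, which lies in $\mathcal S_+$ for small $u>0$. This gives $I+uG=I_4\otimes J_u+O(ub_1)+o(u)$. As $u\to0$, a limit point $\Xi$ of $(J_u-I_r)/u$ is skew-symmetric and satisfies $G=I_4\otimes\Xi+O(b_1)$.

Thus $[\Xi,\wh\Gamma]+\Delta=O(b_1)$. The two terms are orthogonal, so $[\Xi,\wh\Gamma]=O(b_1)$, and hence $[\Xi,\Phi]=O(b_1)$. Transposing gives $[\Xi,\Phi^\top]=O(b_1)$. By Assumption \ref{a:1}(iii), $\Xi$ is within $O(b_1)$ of a scalar matrix. Being skew-symmetric, it is $O(b_1)$. So $\|G\|\le Cb_1$, and the term $C\eta\|G\|$ can be absorbed.
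\end{proof}

\subsubsection{Results on the local and initial estimators}
\begin{lemma}\label{l:loc}
Let $X$ be a symmetric kernel on window $t$, and put $b=\|X-X_t^*\|_t+1/(nT)$. For $H\in\mathcal H(X)$, let $M$ be block diagonal with $M_a=\avg_{i\in\Ob_{t+a}}H(a,i)\lambda_i^\top$.
\begin{itemize}
\item[(i)] For every such $H$, $\|M\|\le C$ and $X[H]=M\Gamma M^\top+O(b)$.
\item[(ii)] For some such $H$, $X[H]=\Gamma+O(b)$.
\item[(iii)] There is a sign $\sigma_t$ such that the local loadings \eqref{eq:local} computed from $X$ satisfy
\[
|\wt\lambda_{tz}-\sigma_t\lambda_i|\le C(b+\eta+b_z),\qquad
b_z^2=\sum_{z'}\mu_t(z')(X-X_t^*)(z,z')^2 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Every $H\in\mathcal H(X)$ has mean square at most $2Kr$ at each date, and $X_t^*[H]=M\Gamma M^\top$. So (i) follows from the Cauchy--Schwarz inequality.

For (ii) we may assume that $b$ is small. By Weyl's inequality and Assumption \ref{a:1}(i), $\vartheta_r\ge1/(2K)$ at each date. So $X[H^0]$ has identity diagonal blocks. The argument for (i) shows that the matrices $M_a$ of $H^0$ are within $O(b)$ of orthogonal matrices. Choosing net points near their inverses gives $M=I+O(b)$.

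By (i) and (ii), the map $H$ used in \eqref{eq:local} has $M\Gamma M^\top=\Gamma+O(b+\eta)$. Lemma \ref{l:rig}(ii) gives $M=\sigma_tI+O(b+\eta)$. Finally, $\wt\lambda_{tz}=M_a\lambda_i+O(b_z)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l:init}
Given the statements on $\pi_i$ and $\pi_i^\F$ in Lemma \ref{l:fold}, w.h.p.\ $\|\wh W-X^*\|_\F^2\le C\delta\sum_{t\in\F}w_t$ and $\eta\le C\sqrt\delta$.
\end{lemma}
\begin{proof}
For $x\in\R^{4n}$, apply Lemma \ref{l:noise} with $Q_t(z,z')=x_zx_{z'}$ and $q_{t,(a,i)}=\sum_{h=0}^3x_{(h,i)}^2$. A feasible $W$ is a sum of matrices $xx^\top$ and has bounded diagonal. So $|\langle Z-X^*,W\rangle_\F|\le C\delta\sum_i\pi_i^\F=C\delta\sum_{t\in\F}w_t$. The kernel $X^*$ is feasible, and the projection inequality used in \eqref{eq:ls} gives the first claim.

Let $b_t=\|\wh W_t-X_t^*\|_t+1/(nT)$. Since $\Gamma\in\mathcal S_+$, Lemma \ref{l:loc}(i)--(ii) gives $S_t=M\Gamma M^\top+O(b_t)$ with $M$ bounded. By Lemma \ref{l:rig}(i), $\rho(S_t,\Gamma)\le Cb_t$. The second claim follows from (F3). Computing $\rho$ on the net adds only $O(1/(nT))$.
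\end{proof}

\subsubsection{Result on the corrected M-step}
\begin{lemma}\label{l:M}
Suppose $\eta\le c$, and let $\wt\lambda_i$, with $|\wt\lambda_i|\le K$, be determined by earlier folds. Let $\omega_{tz}$ be the weights of the M-step, normalized to sum to one for each series. Suppose each block has weight at most $\theta\le1/L$ for each series. Then, w.h.p., for all $s\in\{\pm1\}^n$ and all $i$,
\[
|\wh\lambda_i-s_i\lambda_i|\le C\Big\{\sum_{(t,z)\text{ of }i}\omega_{tz}(\alpha_{ti}^2+\eta\alpha_{ti})
+|\wt\lambda_i-s_i\lambda_i|^2+\frac1N+\sqrt{L\theta}\Big\},
\]
where $\alpha_{ti}^2=\sum_j\mu_t(j)|\wt\lambda_j-s_i\lambda_j|^2$.
\end{lemma}
\begin{proof}
Fix a slot $z=(a,i)$ of window $t$, and write $\alpha=\alpha_{ti}$. Let $M$ be block diagonal with blocks $M_h=\wt\Sigma_{t+h}^{-1}\avg_{j\in\Ob_{t+h}}\wt\lambda_j\lambda_j^\top$, and put $G=s_iM-I$. If $\alpha$ is small, no eigenvalue is raised, and
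\[
G_h=\wt\Sigma_{t+h}^{-1}\avg_{j\in\Ob_{t+h}}\wt\lambda_j(s_i\lambda_j-\wt\lambda_j)^\top=O(\alpha).
\]
Otherwise $G=O(1)=O(\alpha)$. The coefficients of $\bar y_{jt}$ in $\wt f_t$ are $O(1/|\Ob_t|)$. So \eqref{eq:mom} gives
\begin{align*}
\E[\wt f_{t+a}\bar y_{i,t+a}]&=s_i(I_r+G_a)\lambda_i+O(1/N),\\
\E[\varphi_t\varphi_t^\top]-\wh\Gamma&=G\wh\Gamma+\wh\Gamma G^\top+(\Gamma-\wh\Gamma)+O(\alpha^2+\eta\alpha+1/N).
\end{align*}
By Lemma \ref{l:rig}(iii), $\mathcal G$ maps the second line to $G+O(\alpha^2+\eta\alpha+1/N)$. Therefore
\[
\E[\psi_{tz}]-s_i\lambda_i=G_a(s_i\lambda_i-\wt\lambda_i)+O(\alpha^2+\eta\alpha+1/N).
\]
The first term on the right is $O(\alpha^2+|\wt\lambda_i-s_i\lambda_i|^2)$.

Finally, $\psi_{tz}$ is a quadratic function, with bounded coefficients, of the sub-Gaussian variables $\varphi_t$ and $\bar y_{i,t+a}$. Its sub-exponential norm is thus at most $C$. Apply (F2) to the block sums; this event does not involve $s$. The projection on the ball of radius $K$ cannot increase the distance to $s_i\lambda_i$.
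\end{proof}

\end{document}
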